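# A short proof of Motohashi's formula over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han Wu proved Motohashi's formula over an arbitrary number field as an identity of tempered distributions on $M_2(\mathbb A)$. We give a short proof of the full statement. It uses no regularized integrals and never computes the six spectral degenerate terms. Instead we show that the difference of the two sides is annihilated by two coprime polynomials in a Casimir operator.

## 1. Introduction

Motohashi [Mo] found an exact formula relating the fourth moment of $\zeta$ to a cubic moment of $\mathrm{GL}_2$ $L$-functions, and Bruggeman and Motohashi [BM] gave a second proof. Michel and Venkatesh [MV, §4.5] sketched a proof by periods, which Nelson [N] made rigorous over number fields. Kwan [K], over $\mathbb Q$, and Yang [Y], over number fields, obtain formulas of this type from $\mathrm{GL}_3$ Eisenstein series.

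We prove the version of Wu [W, Theorem 1.5], an identity
$$M_3+DS=M_4+DG$$
valid for every Schwartz function on $M_2(\mathbb A)$ and every choice of three Hecke characters. Here $M_3$ and $M_4$ are the two moments, and $DS$ and $DG$ are sums of six and eight residues of their integrands.

The earlier proofs produce the degenerate terms one at a time. Wu estimates a kernel orbit by orbit and applies regularized integrals [W, §2]. He then writes out its constant terms [W, §3], and identifies three geometric terms with residues by means of Whittaker functions and intertwining operators [W, §4.2].

**What is new** is a proof that needs none of these steps. Let $D_\lambda$ be the difference of the two sides, where $\lambda$ denotes the parameters.

1. On the image of an explicit differential operator, a convergent Mellin transform of the theta series $\sum_{\xi\in M_2(F)}\Psi(\xi)$ equals both sides. This gives $D_\lambda\circ q_\lambda(\Omega)=0$, where $\Omega$ is a Casimir operator and $q_\lambda$ is a cubic polynomial.
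2. The functional equations of the zeta integrals turn this into $D_\lambda\circ q_{\lambda^{-1}}(\Omega)=0$.
3. For generic $\lambda$ the two cubics are coprime, so $D_\lambda=0$.

The regularity of $DS$ and $DG$ at the central point follows for all characters at once. In [W, §5] the cases of nontrivial characters are left to the reader.

The use of Schwartz functions on $M_2(\mathbb A)$, with Godement–Jacquet integrals as spectral coefficients, is Wu's idea. Removing singular terms of a theta series by a differential operator goes back to Maass; see also Kudla–Rallis [KR]. The identity in §5 is a form of the $2\times2$ Capelli identity; see [H]. We use no result of [W], only the classical facts in §3.

## 2. Statement

Let $F$ be a number field and $C=F^\times\backslash\mathbb A^\times$. Fix a splitting $C=C^1\times\mathbb R_+$. Every continuous character $C\to\mathbb C^\times$ is uniquely $\nu=\chi|\cdot|^s$ with $\chi\in\widehat{C^1}$. We put $\Re\nu=\Re s$, take residues with respect to $s$, and write
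$$\int_{(c)}d\nu=\sum_\chi\int_{\Re s=c}\frac{ds}{2\pi i}.$$

Let $G=\mathrm{GL}_2$, $[t]=\operatorname{diag}(t,1)$ and $n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Let $K$ be the standard maximal compact subgroup of $G(\mathbb A)$. Give $F\backslash\mathbb A$, $C^1$ and $K$ volume $1$, and give $\mathbb R_+$ the measure $dt/t$. For $g=z\,n(u)[t]k$ put $dg=d^\times z\,du\,|t|^{-1}d^\times t\,dk$.

Write matrices as $x=\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$, and let $\mathfrak F_i$ be the standard Fourier transform in $x_i$. For $\Psi\in\mathcal S=\mathcal S(M_2(\mathbb A))$ put
$$\widehat\Psi=\mathfrak F_1\mathfrak F_2\mathfrak F_3\mathfrak F_4\Psi,\qquad \Phi=\mathfrak F_2\mathfrak F_3\Psi .$$

Fix $\omega,\chi_1,\chi_2\in\widehat{C^1}$. For $a=(a_0,a_1,a_2)\in\mathbb C^3$ put
$$\alpha_0=|\cdot|^{a_0},\quad \alpha_1=\chi_1|\cdot|^{a_1},\quad \alpha_2=\omega^{-1}\chi_2|\cdot|^{a_2},\quad \lambda=(\omega,\alpha_0,\alpha_1,\alpha_2).$$
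We write $\lambda^{-1}$ for the tuple of inverses. All zeta integrals below are understood by meromorphic continuation.

**The fourth moment.** Let
$$\zeta(\phi;\mu_1,\dots,\mu_n)=\int_{(\mathbb A^\times)^n}\phi(x)\prod_i\mu_i(x_i)\,d^\times x_i$$
be Tate's integral. Put $(\rho_1,\dots,\rho_4)=(\alpha_2/\alpha_1,\ \alpha_2/\alpha_0,\ (\omega\alpha_0\alpha_1)^{-1},\ 1)$ and define
$$m_4(\nu)=\zeta(\Phi;\nu\rho_1,\dots,\nu\rho_4),\qquad M_4=\int_{(1/2)}m_4(\nu)\,d\nu,$$
$$DG=\sum_{i=1}^4\Big(\operatorname*{Res}_{\nu=\rho_i^{-1}|\cdot|}-\operatorname*{Res}_{\nu=\rho_i^{-1}}\Big)m_4(\nu).$$

**The cubic moment.** Let $\pi$ be either a cuspidal representation with central character $\omega$, or the normalized induction $I(\nu)$ of $(\nu,\omega\nu^{-1})$, realized in $L^2(K)$. Let $e$ run over an orthonormal basis of $K$-isotypic vectors of $\pi$. In the cuspidal case put $\varphi_e=e$ and $\varphi_e^\vee=\bar e$. In the induced case use the Eisenstein series $\varphi_e=E(s,e)$ and $\varphi_e^\vee=E(-s,\bar e)$. Put
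$$f(g)=\Psi(g)|\det g|^{1+a_0},\qquad \varphi^\circ(g)=\varphi(g)-\int_{F\backslash\mathbb A}\varphi(n(u)g)\,du .$$
The Godement–Jacquet and Hecke integrals are
$$Z_0(e_1,e_2)=\int_{G(\mathbb A)}f(g)\langle\pi(g)e_2,e_1\rangle\,dg,\qquad Z(\alpha,\varphi)=\int_C\varphi^\circ([t])\alpha(t)\,d^\times t .$$
Define
$$m_3(\pi)=\sum_{e_1,e_2}Z_0(e_1,e_2)\,Z(\alpha_1,\varphi_{e_1})\,Z(\omega\alpha_2,\varphi^\vee_{e_2}),\tag{1}$$
and write $m_3(\nu)=m_3(I(\nu))$. Finally put
$$M_3=\int m_3(\pi)\,d\pi:=\sum_{\pi\text{ cuspidal}}m_3(\pi)+\frac12\int_{(0)}m_3(\nu)\,d\nu,$$
$$DS=\sum_{j=0}^2\Big(\operatorname*{Res}_{\nu=\alpha_j^{-1}|\cdot|^{1/2}}+\operatorname*{Res}_{\nu=\omega\alpha_j|\cdot|^{1/2}}\Big)m_3(\nu).$$
The residues in $DS$ and $DG$ are taken for $a$ in general position, and define meromorphic functions of $a$.

**Theorem.** *On the tube $\mathcal T=\{a:|\Re a_j|<1/4\}$, the moments $M_3,M_4$ converge absolutely and are holomorphic, and $DS,DG$ extend holomorphically. For every $a\in\mathcal T$ all four are tempered distributions in $\Psi$, and*
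$$M_3+DS=M_4+DG .$$

Wu's theorem is the case $a=0$. His variables are $s_0=2a_0$, $s_1=a_1-a_0$, $s_2=a_2+a_0$, and $\rho_i$ is his $\eta_i|\cdot|^{s_i'}$. Our two triples of spectral residues are his $DS_1,DS_2,DS_3$ and $DS_0,DS_5,DS_4$, with $DS_0$ taken at $\chi=\omega$ as at the start of [W, §4.2]. He gives $C^1$ the volume $\zeta_F^*$. With that measure every integral and residue in $\nu$ must carry a factor $1/\zeta_F^*$, and all four terms are multiplied by $(\zeta_F^*)^3$.

## 3. Classical input

Fix a principal congruence subgroup $J\subset K$ under which $\Psi$ is bi-invariant. This property is preserved by $\Psi\mapsto\widehat\Psi$ and by archimedean differential operators. Only $J$-fixed basis vectors contribute to (1), and from now on we sum only over these.

**(A) Tate integrals** [T]. For $\phi\in\mathcal S(\mathbb A^n)$ and any $\sigma_i>1$,
$$\sum_{\xi\in(F^\times)^n}|\phi(\xi_1y_1,\dots,\xi_ny_n)|\ll\prod_i|y_i|^{-\sigma_i}.\tag{2}$$
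The only poles of $\zeta(\phi;\mu)$ are simple ones along $\mu_i=1$ and $\mu_i=|\cdot|$. The residue at $\mu_i=1$ is minus the Tate integral of $\phi|_{x_i=0}$. The substitution $(\phi,\mu_i)\mapsto(\mathfrak F_i\phi,\mu_i^{-1}|\cdot|)$ leaves $\zeta$ unchanged. In vertical strips away from the poles, $\zeta$ decays rapidly in the characters $\mu_i$, with bounds continuous in $\phi$.

**(B) Zeta integrals for $\mathrm{GL}_2$** ([GoJ, §§3, 12, 13], [JL, §11], [JZ, §1]). Put $g^\iota={}^tg^{-1}$ and $\varphi^\iota(g)=\varphi(g^\iota)$. Then $Z(\alpha,\varphi)=Z(\alpha^{-1},\varphi^\iota)$. Also $Z_0$ is unchanged when $\Psi$, $a_0$ and the matrix coefficient $\beta$ are replaced by $\widehat\Psi$, $-a_0$ and $\beta^\iota$.

For cuspidal $\pi$ both integrals are entire, bounded in vertical strips, and continuous in $\Psi$ and in the smooth vectors. For $\pi=I(\nu)$ both are Tate integrals. The Iwasawa decomposition gives
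$$Z_0(e_1,e_2)=\zeta\big(\phi_{e_1,e_2};\ \alpha_0\nu|\cdot|^{1/2},\ \alpha_0\omega\nu^{-1}|\cdot|^{1/2}\big),\tag{3}$$
where
$$\phi_{e_1,e_2}(x,y)=\int_{K^2}\int_{\mathbb A}\Psi\big(k_1^{-1}\left(\begin{smallmatrix}x&u\\0&y\end{smallmatrix}\right)k_2\big)\overline{e_1(k_1)}e_2(k_2)\,du\,dk_1\,dk_2 .$$
Godement's construction of Eisenstein series gives
$$Z(\alpha,E(s,e))=L_\chi(s)^{-1}\,\zeta\big(\phi_e;\ \alpha\nu|\cdot|^{1/2},\ \alpha\omega\nu^{-1}|\cdot|^{1/2}\big).\tag{4}$$
Here $e\mapsto\phi_e\in\mathcal S(\mathbb A^2)$ is continuous and independent of $s$, and $L_\chi$ is meromorphic with no zero on $\Re s=0$.

(Explicitly, let $S$ consist of the infinite places and those dividing the level. Take $\phi_e=\mathfrak F_2\phi$, with $\phi$ standard outside $S$. Its $S$-part equals $e(k)\chi^{-1}(\det k)\exp(-\sum_v\log^2r_v)$ at $(0,r)k$, for $k\in K_S$ and $r\in\prod_{v\mid\infty}\mathbb R_+$, and vanishes elsewhere. Then $L_\chi(s)$ is $L^S(1+2s,\chi^2\omega^{-1})$ times a Gaussian.)

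**(C) Spectral theory** ([GeJ], [MV, §2]). The space of square-integrable automorphic functions with central character $\omega$ is the sum of one-dimensional representations and $\int\pi\,d\pi$. For $\Re\nu=0$ there is a unitary intertwiner $I(\nu)\to I(\omega\nu^{-1})$ that preserves Eisenstein series.

Let $\Delta=1-\sum X^2$, summed over a standard orthonormal basis of $\mathfrak{sl}_2(F_\infty)$. Then $\Delta e=\Lambda_ee$ with $\Lambda_e\ge1$. The pairs $(\pi,e)$ with $\Lambda_e$ bounded form a compact set. For large $m$ we have $\sum_e\Lambda_e^{-m}\ll1$ uniformly in $\pi$. In a unitary $I(\chi|\cdot|^s)$ we have $|s|^2\ll_\chi\Lambda_e$.

For $g$ in a compact set, and for every large $\sigma$, there is $m$ such that all smooth $J$-fixed vectors $\varphi$ satisfy
$$|\varphi(g)|\ll\|\Delta^m\varphi\|,\qquad |\varphi^\circ([t])|\ll|t|^{-\sigma}\|\Delta^m\varphi\|\quad(t\in C).$$
Indeed, Sobolev's lemma gives the first bound with polynomial growth in $g$, hence the second for $|t|\le1$. For $|t|\ge1$ one integrates by parts along $n(u)$ [MW, I.2.10]. Bessel's inequality, applied to these two functionals, gives
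$$\int\sum_e\Lambda_e^{-2m}|\varphi_e(g)|^2d\pi\ll1,\qquad \int\sum_e\Lambda_e^{-2m}|\varphi_e^\circ([t])|^2d\pi\ll|t|^{-2\sigma}.\tag{5}$$

## 4. Symmetries and convergence

On $\mathcal T$ we have $|\Re\rho_i|<1/2$, so
$$DG=\Big(\int_{(2)}-2\int_{(1/2)}+\int_{(-1)}\Big)m_4(\nu)\,d\nu .\tag{6}$$
By (A), $M_4$ and $DG$ are therefore holomorphic on $\mathcal T$ and continuous in $\Psi$.

For $h=(t_1,t_2,z)\in(\mathbb A^\times)^3$ put
$$(h\Psi)(x)=|z^2t_2/t_1|\,\Psi\big([t_1]^{-1}x[t_2]z\big),$$
$$\lambda(h)=\omega(z)\,\alpha_0(z^2t_2/t_1)\,\alpha_1(t_1)\,(\omega\alpha_2)(t_2).$$
Let $y=(t_2z/t_1,\ t_1/z,\ 1/(t_2z),\ z)$. Direct substitution gives
$$\mathfrak F_2\mathfrak F_3(h\Psi)(x)=\Phi(x_1y_1,\dots,x_4y_4),\quad y_1y_2y_3y_4=1,\quad \lambda(h)=\prod_i\rho_i(y_i).\tag{7}$$
Any three of the $y_i$ are measure-preserving coordinates on $C^3$.

**Lemma 1.**

(a) *The function $m_3(\nu)$ is meromorphic in $(a,\nu)$ and satisfies $m_3(\nu)=m_3(\omega\nu^{-1})$. It may have fixed poles, which are independent of $a$ and lie off $\Re\nu=0$. Its other poles are simple and lie along*
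$$\nu=\alpha_j^{-1}|\cdot|^{\pm1/2},\qquad \nu=\omega\alpha_j|\cdot|^{\pm1/2}.\tag{8}$$

(b) *Replacing $\Psi$ by $h\Psi$ multiplies $m_3(\pi)$ and $m_4(\nu)$ by $\lambda(h)^{-1}$.*

(c) *Each of $M_3,DS,M_4,DG$ is unchanged under $(\lambda,\Psi)\mapsto(\lambda^{-1},\widehat\Psi)$. For $M_3$ this holds term by term in (1).*

*Proof.* (a) The functions $\phi_{e_1,e_2}$ decay rapidly with the $K$-types, while the $\phi_e$ grow polynomially. So $\sum\phi_{e_1,e_2}\otimes\phi_{e_1}\otimes\phi_{\bar e_2}$ converges in $\mathcal S(\mathbb A^6)$. By (3) and (4), $m_3(\nu)$ is a Tate integral of this function divided by two factors of type $L_\chi$. This gives the poles. The symmetry holds on $\Re\nu=0$ by (C), and hence everywhere.

(b) For $m_4$ use (7). For $m_3$, the smooth vector $\sum Z_0(e_1,e_2)\,e_1\otimes\bar e_2$ of $\pi\otimes\pi^\vee$ is translated by $([t_1],[t_2])$ and divided by $\omega(z)\alpha_0(z^2t_2/t_1)$. Translation by $[t]$ divides $Z(\alpha,\cdot)$ by $\alpha(t)$.

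(c) By (A), $m_4(\nu)$ for the old data equals $m_4(\nu^{-1}|\cdot|)$ for the new data. This reflection preserves $M_4$. It interchanges the two sets of poles in $DG$ and reverses the signs of residues, so it preserves $DG$.

Next, $\varphi^\iota(g)=\omega^{-1}(\det g)\,\varphi\big(g\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\big)$. So $\iota$ carries our basis of $\pi$ to a basis of the same kind for $\pi\otimes\omega^{-1}$, and by (B) the corresponding terms of (1) agree. On induced representations the map is $\nu\mapsto\nu\omega^{-1}$. It interchanges the two triples of poles in $DS$ and preserves residues. ∎

For $\Re a_0>1$ the function $f$ is integrable on $G(\mathbb A)$, by the Iwasawa decomposition as in (3). Right convolution by $f$ has the kernel
$$k(g_1,g_2)=\int_C\sum_{\gamma\in G(F)}f(g_1^{-1}\gamma g_2z)\,\omega(z)\,d^\times z .$$
This kernel is smooth, because (2) gives $\sum_{\xi\ne0}|\Psi(z\xi)|\ll|z|^{-\sigma}$ for every $\sigma>4$. Let $k^{\circ\circ}$ be the result of removing its constant term in each variable.

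Let $T(a)$ denote the summand of (1). If $\pi=I(\chi|\cdot|^s)$ and $\chi$ is one of the at most six characters of $C^1$ occurring in (8), put $p_\pi(a)=\prod_{j,\pm,\pm}(a_j\pm\frac12\pm s)$. Otherwise put $p_\pi=1$.

**Lemma 2.**

(a) *If all $\Re a_j$ are large, then*
$$\int m_3(\pi)\,d\pi=\int_{C^2}k^{\circ\circ}([t_1],[t_2])\,\alpha_1(t_1)(\omega\alpha_2)(t_2)\,d^\times t_1\,d^\times t_2 .$$

(b) *The integral $\int\sum_{e_1,e_2}|p_\pi(a)T(a)|\,d\pi$ is bounded by a continuous seminorm of $\Psi$, locally uniformly in $a\in\mathbb C^3$.*

*Proof.* Suppose first that all $\Re a_j$ are large. Then $|Z_0|\le\|f\|_1$. Moving powers of $\Delta$ onto $\Psi$ gives $Z_0\ll(\Lambda_{e_1}\Lambda_{e_2})^{-N}$ for every $N$, uniformly in $\pi$ and $\Im a_0$. By (C), (5) and Cauchy–Schwarz,
$$\int\sum_{e_1,e_2}(\Lambda_{e_1}\Lambda_{e_2})^N\big|Z_0\,\varphi^\circ_{e_1}([t_1])\,\varphi^\circ_{e_2}([t_2])\big|\,d\pi\ll|t_1|^{-\sigma_1}|t_2|^{-\sigma_2}\tag{9}$$
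for every $N$ and all large $\sigma_1,\sigma_2$.

In the same way, $\int\sum Z_0\,\varphi_{e_1}(g_1)\overline{\varphi_{e_2}(g_2)}\,d\pi$ converges locally uniformly. After adding the finitely many one-dimensional terms, it is a continuous kernel for convolution by $f$, so it equals $k$. The operation $\circ\circ$ kills the one-dimensional terms, and (9) lets us integrate term by term. This proves (a).

Since $p_\pi(a)\ll(1+|a|)^{12}\Lambda_{e_1}^6$, the estimate (9) also proves (b) when all $\Re a_j$ are large, with polynomial growth in $\Im a$. Lemma 1(c) gives the same when all $-\Re a_j$ are large. By (A) and (B), $p_\pi T$ is entire, with polynomial growth in vertical strips. So for any $a$, Cauchy's formula gives
$$(p_\pi T)(a)=\frac1{2\pi i}\Big(\int_{\Re r=R}-\int_{\Re r=-R}\Big)(p_\pi T)\big(a+(r,r,r)\big)\,e^{r^2}\frac{dr}r .$$
Taking $R$ large proves (b). ∎

Locally uniformly on $\mathcal T$, the factor $|p_\pi(a)|$ is bounded below independently of $\pi$. So $M_3$ converges absolutely there, is holomorphic, and is continuous in $\Psi$.

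## 5. The differential operators

Fix one archimedean place $v$. In this section $x_i$ denotes multiplication by the $v$-component of $x_i$, and $\partial_i$ the corresponding derivative. If $v$ is complex, all derivatives are the holomorphic ones. Put $\vartheta_i=x_i\partial_i$ and define the following operators on $\mathcal S$.

| $j$ | $X_j$ | $Y_j$ | $2H_j$ |
|---|---|---|---|
| $0$ | $x_1x_4-x_2x_3$ | $\partial_2\partial_3-\partial_1\partial_4$ | $\vartheta_1+\vartheta_2+\vartheta_3+\vartheta_4+2$ |
| $1$ | $x_3\partial_1+x_4\partial_2$ | $x_1\partial_3+x_2\partial_4$ | $\vartheta_3+\vartheta_4-\vartheta_1-\vartheta_2$ |
| $2$ | $x_1\partial_2+x_3\partial_4$ | $x_2\partial_1+x_4\partial_3$ | $\vartheta_1+\vartheta_3-\vartheta_2-\vartheta_4$ |

Thus $X_0$ is multiplication by the determinant, while $X_1$ and $X_2$ differentiate along $n(u)x$ and $x\,n(u)$. With $U=x_1x_4\partial_2\partial_3+x_2x_3\partial_1\partial_4$, multiplying out gives
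$$\begin{aligned}
X_0Y_0&=U-\vartheta_1\vartheta_4-\vartheta_2\vartheta_3,\\
X_1Y_1&=U+\vartheta_3(\vartheta_1+1)+\vartheta_4(\vartheta_2+1),\\
X_2Y_2&=U+\vartheta_1(\vartheta_2+1)+\vartheta_3(\vartheta_4+1).
\end{aligned}$$
Subtracting, we get $X_jY_j-X_0Y_0=(H_0-H_j)(H_0+H_j-1)$. Hence
$$\Omega=X_jY_j+(H_j-\tfrac12)^2\quad\text{is independent of }j.\tag{10}$$

The case $j=2$ shows that $\Omega$ is, up to an additive constant, the Casimir operator of the right action of $\mathrm{SL}_2(F_v)$. So it commutes with the $H_j$. It also commutes with $\Psi\mapsto\widehat\Psi$, which intertwines the actions of $g$ and $g^\iota$. Put
$$Q=\prod_{j=0}^2X_jY_j=\prod_{j=0}^2\big(\Omega-(H_j-\tfrac12)^2\big),\qquad P=\prod_L(L^3-L),$$
where $L$ runs over the six operators $H_j\pm H_l$ with $j<l$. All these factors commute, so
$$PQ\mathcal S\subset P\mathcal S\cap X_0\mathcal S\cap X_1\mathcal S\cap X_2\mathcal S.\tag{11}$$

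For a character $\mu$, define $\dot\mu\in\mathbb C$ by $t\,\partial_t\mu(t)=\dot\mu\,\mu(t)$ on $F_v^\times$. For $\mu=|\cdot|^s$ this gives $\dot\mu=s$. Put
$$b_j=\dot\alpha_j+\tfrac12\dot\omega,\qquad q_\lambda(\Omega)=\prod_{j=0}^2\big(\Omega-(b_j+\tfrac12)^2\big).$$
The derivatives of $h\Psi$ at $h=1$ in $t_1,t_2,z$ are given by $H_1-H_0$, $H_2+H_0$, $2H_0$. Those of $\lambda(h)$ are $b_1-b_0$, $b_2+b_0$, $2b_0$. By Lemma 1(b), each distribution $m=m_3(\pi)$ or $m_4(\nu)$ therefore satisfies
$$m\circ H_j=-b_j\,m,\qquad\text{and hence}\qquad m\circ Q=m\circ q_\lambda(\Omega).\tag{12}$$
The infinitesimal character of $I(\nu)$ gives
$$m_3(\nu)\circ\Omega=(\dot\nu-\tfrac12\dot\omega)^2\,m_3(\nu).\tag{13}$$

Call $a$ *generic* if $a\in i\mathbb R^3$ and:

- the six numbers $\pm a_j$ are distinct, and none has the same imaginary part as a fixed pole for $\lambda$ or $\lambda^{-1}$;
- $b_j\ne0$ for all $j$, and $b_j\pm b_l\notin\{0,1,-1\}$ for $j\ne l$.

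These conditions exclude countably many hyperplanes, so generic points are dense in $i\mathbb R^3$.

## 6. Two expansions of a theta integral

Consider
$$\Theta=\int_{C^3}\sum_{\xi\in M_2(F)}(h\Psi)(\xi)\ \lambda(h)\,dh .$$

**Proposition 3.** *If $\Psi\in P\mathcal S$, then $\Theta$ converges absolutely and is entire in $a$. For generic $a$ it equals $M_4+DG$.*

*Proof.* By Poisson summation and (7), the inner sum is $\sum_{\xi\in F^4}\Phi(\xi_1y_1,\dots,\xi_4y_4)$. On $\mathcal S(\mathbb A)$ consider the functionals
$$\delta\phi=\phi(0),\quad \widehat\delta\phi=\int_{\mathbb A}\phi,\quad \Sigma\phi=\sum_{\xi\in F^\times}\phi(\xi),\quad \widehat\Sigma=\Sigma\circ\mathfrak F .$$
Poisson summation says $\Sigma+\delta=\widehat\Sigma+\widehat\delta$.

Transported from $\Psi$ to $\Phi$, the six operators $L$ become the operators $\vartheta_i-\vartheta_l$, up to sign. We have $\delta\circ\vartheta=0$ and $\widehat\delta\circ\vartheta=-\widehat\delta$. So if we apply $\delta$ or $\widehat\delta$ in each of the variables $i\neq l$, the operator $\vartheta_i-\vartheta_l$ acts by $0$ or $\pm1$. By the choice of $P$, any such pair of functionals annihilates $\Phi$ and all its dilates.

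Expand the sum over $F^4$ as $(\Sigma+\delta)^{\otimes4}$. Only five terms survive: $\Sigma^{\otimes4}$, and for each $i$ the term with $\delta$ in the variable $i$ and $\Sigma$ in the other three.

The first term decays rapidly on $C^3$, by (2) and $y_1y_2y_3y_4=1$. In each of the other four, any $\Sigma$ may be replaced by $\widehat\Sigma$ without changing the value. By (2), the $i$-th term is then $\ll\prod_{l\ne i}|y_l|^{\pm N}$ for all large $N$ and all choices of signs. So all five terms have entire Mellin transforms.

The Mellin transform of the $i$-th term unfolds to $\zeta(\Phi|_{x_i=0};(\rho_l/\rho_i)_{l\ne i})$ when all $\Re(\rho_l/\rho_i)>1$. By continuation it equals this for every $a$. For generic $a$ this value is $-\operatorname{Res}_{\nu=\rho_i^{-1}}m_4(\nu)$.

In the integral of the first term, replace $y_4$ by $y_4t$. The resulting continuous function of $t\in C$ has Mellin transform $m_4(\nu)$. For $a\in\mathcal T$, its value at $t=1$ is therefore $\int_{(2)}m_4(\nu)\,d\nu$. Shifting the contour to $\Re\nu=1/2$ gives $M_4$ and the other four residues. ∎

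**Proposition 4.** *If $\Psi\in PQ\mathcal S$ and $a$ is generic, then $\Theta=M_3+DS$.*

*Proof.* First replace $a$ by $a+(r,r,r)$ with $r$ large, and use (11).

Since $\Psi\in X_0\mathcal S$, singular matrices contribute nothing to $\Theta$. Hence
$$\Theta=\int_{C^2}k([t_1],[t_2])\,\alpha_1(t_1)(\omega\alpha_2)(t_2)\,d^\times t_1\,d^\times t_2 .$$
Write $\Psi=X_2\Psi'$, and let $k'$ be the kernel of $\Psi'$. Then
$$k(g,n(u)[t])=t_v\,\partial_{u_v}k'(g,n(u)[t]),$$
whose integral over $u\in F\backslash\mathbb A$ is zero. Since $\Psi\in X_1\mathcal S$, the same holds in the first variable. Thus $k=k^{\circ\circ}$ at $([t_1],[t_2])$, and Lemma 2(a) gives $\Theta=\int m_3(\pi)\,d\pi$.

Now let $r$ decrease to $0$. The left side is entire in $r$. For bounded complex $r$, Lemma 2(b) shows that the right side is a holomorphic function plus at most six integrals over a bounded segment of $\Re s=0$.

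As $a$ is generic, the poles (8) move horizontally without meeting each other or the fixed poles, so their residues are analytic in $r$. They meet the contour only at $r=1/2$. There $\alpha_j^{-1}|\cdot|^{1/2}$ crosses from left to right, and $\omega\alpha_j|\cdot|^{-1/2}$ crosses from right to left. Indenting the contour at these points and continuing to $r=0$, we obtain
$$\begin{aligned}
\Theta&=M_3+\frac12\sum_j\Big(\operatorname*{Res}_{\nu=\alpha_j^{-1}|\cdot|^{1/2}}-\operatorname*{Res}_{\nu=\omega\alpha_j|\cdot|^{-1/2}}\Big)m_3(\nu)\\
&=M_3+\sum_j\operatorname*{Res}_{\nu=\alpha_j^{-1}|\cdot|^{1/2}}m_3(\nu).
\end{aligned}$$
The second equality uses $m_3(\nu)=m_3(\omega\nu^{-1})$.

The other three residues in $DS$ vanish. Indeed, write $\Psi=Q\Psi''$. By (12) and (13), $m_3(\nu)$ is $q_\lambda\big((\dot\nu-\frac12\dot\omega)^2\big)$ times the corresponding function for $\Psi''$. At the simple pole $\nu=\omega\alpha_j|\cdot|^{1/2}$ we have $\dot\nu-\frac12\dot\omega=b_j+\frac12$, so this factor is zero. ∎

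## 7. Proof of the theorem

Let $a$ be generic, and let $D_\lambda=M_3+DS-M_4-DG$, viewed as a linear functional of $\Psi$. Propositions 3 and 4 give $D_\lambda\circ PQ=0$. By (12) and genericity, $P$ multiplies $D_\lambda$ by a nonzero scalar. Hence
$$D_\lambda\big(q_\lambda(\Omega)\Psi\big)=0\qquad\text{for all }\Psi .$$

The same holds for $\lambda^{-1}$. Since $\Omega$ commutes with the Fourier transform, Lemma 1(c) gives
$$D_\lambda\big(q_{\lambda^{-1}}(\Omega)\Psi\big)=D_{\lambda^{-1}}\big(q_{\lambda^{-1}}(\Omega)\widehat\Psi\big)=0 .$$

The roots of $q_\lambda$ are the $(b_j+\frac12)^2$, and those of $q_{\lambda^{-1}}$ are the $(b_l-\frac12)^2$. Their differences $(b_j+b_l)(b_j-b_l+1)$ are nonzero. So there are polynomials $A,B$ with $q_\lambda A+q_{\lambda^{-1}}B=1$, and
$$D_\lambda(\Psi)=D_\lambda\big(q_\lambda(\Omega)A(\Omega)\Psi\big)+D_\lambda\big(q_{\lambda^{-1}}(\Omega)B(\Omega)\Psi\big)=0 .$$

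Thus the meromorphic function $DS$ agrees with $M_4+DG-M_3$ on a dense subset of $i\mathbb R^3$, and hence on all of $\mathcal T$. By §4 the latter is holomorphic on $\mathcal T$ and continuous in $\Psi$, so the same is true of $DS$. ∎

## 8. A remark on the degenerate terms at the centre

This section is not needed for the theorem. Take $\omega=\chi_1=\chi_2=1$, and write $m_i(a,s)$ for $m_i(|\cdot|^s)$. Formula (6) gives
$$DG|_{a=0}=\operatorname*{Res}_{s=1}m_4(0,s)-\operatorname*{Res}_{s=0}m_4(0,s).$$
Integrating $m_3(a,s)$ over a small circle around $s=1/2$ and letting generic $a$ tend to $0$ gives
$$DS|_{a=0}=\operatorname*{Res}_{s=1/2}m_3(0,s)-\lim_{a\to0}\operatorname*{Res}_{s=1/2}m_3(a,s).$$
These are the formulas of [W, Proposition 1.6], except that the last term does not appear there. It comes from a fixed pole, at a trivial zero of $\zeta_F^S(1-2s)$, and it can be nonzero.

For an example take $F=\mathbb Q$ and a prime $p$. Let $\Psi_p=(p+1)1_{\mathrm{Iwahori}}-1_{K_p}$, and let $\Psi_\ell=1_{M_2(\mathbb Z_\ell)}$ for $\ell\ne p$. Let $\Psi_\infty$ be a bump function near $\mathrm{SO}_2$ that selects weight $2$ on both sides. Then (1) has a single term $e_1=e_2=e$, and $E(s,e)$ is a constant multiple of
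$$(p+1)\frac{p^{1/2+s}\mathcal E_s(pz)-\mathcal E_s(z)}{p^{1+2s}-1}-\mathcal E_s(z),$$
where $\mathcal E_s$ is the Eisenstein series of level one and weight two.

At $s=\pm1/2$, the series $\mathcal E_s$ is a nonzero multiple of $yE_2(z)-3/\pi$. So the value of $E(s,e)$ at $s=1/2$, and its residue at the simple pole $s=-1/2$, are nonzero multiples of $y(pE_2(pz)-E_2(z))$. It follows that $\operatorname{Res}_{s=1/2}m_3(a,s)$ equals
$$\prod_{j=0}^2(1-p^{-a_j})\,\zeta(a_j)\,\zeta(1+a_j)$$
times a function that is holomorphic and nonzero at $a=0$. Its limit as $a\to0$ is not zero.
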